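\documentclass{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ke}{Ker}
\numberwithin{equation}{section}

\title[Similarity of holomorphic matrices in higher dimension]{Similarity of holomorphic matrices on Stein spaces of higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 2020: 32E10, 32Q56, 47A56, 15A21.}
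\thanks{Keywords: holomorphic matrices, similarity, Oka principle, constructible sheaves, Lefschetz theorem.}

\begin{document}

\begin{abstract}
By theorems of R. Guralnick and J. Leiterer, local holomorphic similarity of matrices implies global holomorphic similarity on 1-dimensional Stein spaces. We extend this in two ways. On Stein spaces of dimension at most $3$, we classify all matrices which are locally similar to a given one by a single cohomology class, which vanishes automatically in dimension $1$. The bounds $3$ and $1$ cannot be improved on any Stein space. On Stein manifolds of every dimension $\ge3$, we prove that local similarity to a generic $n\times n$ matrix implies global similarity, up to a twist by a line bundle whose order divides $n$. In dimension $2$, this fails for a generic matrix.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex space (always reduced, finite dimensional and second countable), and let $M_n$ be the algebra of complex $n\times n$ matrices. A {\bf holomorphic matrix} on $X$ is a holomorphic map $X\to M_n$. We call two of them, $A$ and $B$, {\bf similar} if $B=H^{-1}AH$ for some holomorphic $H:X\to\GL(n,\C)$, and {\bf locally similar} if every point has a neighborhood on which they are similar. The {\bf genus} $\Gen A$ is the set of similarity classes of the holomorphic matrices which are locally similar to $A$.

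The following is due to R. Guralnick \cite{Gu} for smooth $X$, and to J. Leiterer \cite{Le1,Le2} in general; see also \cite[Theorem 6.14.9]{Fc}.

\begin{thm}\label{old}
If $X$ is a 1-dimensional Stein space, then $\Gen A$ has only one element, for every holomorphic matrix $A$ on $X$.
\end{thm}

For Stein spaces of higher dimension, Leiterer \cite{Le2} showed that global $\mathcal C^\infty$ similarity implies similarity, while local similarity does not. In the present paper we determine the genus of every matrix if $\dim X\le3$, and of a generic matrix on a Stein manifold of any dimension.

By the Krull--Schmidt theorem, the germ of $A$ at $\xi\in X$ is similar to a block diagonal matrix
\begin{equation}\label{KS}
C_1^{\oplus m_1}\oplus\dots\oplus C_s^{\oplus m_s},\qquad m_i\ge1,
\end{equation}
with indecomposable, pairwise nonsimilar germs $C_i$. The classes $[C_i]$ and their {\bf multiplicities} $m_i$ are unique. Let $\Lambda_{A,\xi}$ be the free abelian group on $[C_1],\dots,[C_s]$. A direct summand $C$ of the germ, similar to $\bigoplus C_i^{\oplus k_i}$, has the class $[C]=\sum k_i[C_i]$. These groups are the stalks of a sheaf $\Lambda_A$, in which $\zeta\mapsto[C_\zeta]$ is a section whenever $C$ is a direct summand of $A$ on an open set. The size of a matrix gives a homomorphism $\rk:\Lambda_A\to\Z$. In Section \ref{class} we attach to each $B$ which is locally similar to $A$ a class
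\[
c(A,B)\in H^2(X,\Lambda_A).
\]

\begin{thm}\label{main}
Let $A$ be a holomorphic matrix on a Stein space $X$. Suppose that $\dim X\le3$ or, more generally, that all multiplicities of $A$ are equal to $1$ at each point $\xi$ with $\dim_\xi X\ge4$. Then:

{\em (i)} The map $\Gen A\to H^2(X,\Lambda_A)$, $B\mapsto c(A,B)$, is injective. In particular, a matrix $B$ which is locally similar to $A$ is similar to $A$ if and only if $c(A,B)=0$.

{\em (ii)} If $H^q(X,\Z)=0$ for $q\ge4$, which is automatic for $\dim X\le3$, then this map is a bijection
\[
\Gen A\;\longrightarrow\;\ke\big(\rk:H^2(X,\Lambda_A)\to H^2(X,\Z)\big).
\]
\end{thm}

If $\dim X=1$, then $H^2(X,\Lambda_A)=0$ (Proposition \ref{artin} and Lemma \ref{strata}), so Theorem \ref{old} is a special case. The condition on the multiplicities holds, for example, if each irreducible component of dimension $\ge4$ contains a point where $A$ has only simple eigenvalues. The dimension bounds in both theorems are optimal in a strong sense.

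\begin{thm}\label{sharp}
Let $X$ be a Stein space.

{\em (i)} If $\dim X\ge2$, then for each $n\ge2$ there are holomorphic $n\times n$ matrices on $X$ which are locally similar but not similar.

{\em (ii)} If $\dim X\ge4$, then there are such matrices $A,B$ with $n=4$ and $c(A,B)=0$.
\end{thm}

In particular, the extension of Theorem \ref{old} to convex domains in $\C^2$, which is announced in \cite{Le1,Le2}, does not hold. However, dimension $2$ turns out to be exceptional. On convex domains of any larger dimension, the conclusion of Theorem \ref{old} is true for most $A$. We say that a {\bf generic} matrix has some property if this is so for all matrices in a dense $G_\delta$ subset of the Fr\'echet space $\cO(X,M_n)$.

\begin{thm}\label{generic}
Let $X$ be a connected Stein manifold of dimension $d$, and let $n\ge2$. Then a generic holomorphic matrix $A:X\to M_n$ has the following properties.

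{\em (i)} If $d\ge3$, each $B$ which is locally similar to $A$ is conjugate to $A$ by a holomorphic map $X\to\mathrm{PGL}(n,\C)$, and $\Gen A$ is in bijection with the set of isomorphism classes of holomorphic line bundles $L$ such that $L^{\oplus n}$ is trivial. In particular, if $H^2(X,\Z)$ has no $n$-torsion, each $B$ which is locally similar to $A$ is similar to $A$.

{\em (ii)} If $d=2$, then $\Gen A$ is infinite, and the transpose $A^{\mathsf T}$ is locally similar but not similar to $A$.
\end{thm}

We do not classify matrices with repeated summands in dimension $\ge4$. Already for constant idempotents $A$, this amounts to the classification of vector bundles on $X$.

As in \cite{Le1}, the proof of Theorem \ref{main} starts from the Oka principle of Forster and Ramspott \cite{FR}. We solve the resulting topological problem by adapting obstruction theory \cite{St} to families of groups which are not locally trivial. The result is analogous to Jacobinski's description of the genus of a lattice over an order \cite{J}. For Theorem \ref{generic} we use the classical correspondence between matrices and ideal classes \cite{LM}, and we prove a Lefschetz theorem for the hypersurface $\det(\lambda I-A(\zeta))=0$. The Morse theory there follows Andreotti--Frankel and Bott \cite{AF,Bo}. The idea of using functions which are small on a given compact set and quantitatively transversal along a surrounding hypersurface is taken from Giroux and Pardon \cite{GP}, who construct them by Donaldson's method. For our purpose a volume estimate is enough.

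\section{Notations and known results}\label{not}

We denote by $I$ the unit matrix and by $\Vert\cdot\Vert$ the operator norm. For a coherent subsheaf $\cV$ of $\cO_X^N$ we set
\[
\cV[\xi]=\{h(\xi)\mid h\in\cV_\xi\},\qquad |\cV|=\{(\xi,v)\in X\times\C^N\mid v\in\cV[\xi]\}.
\]
The fiber over $\xi$ of a subset $E\subseteq|\cV|$ is denoted by $E_\xi$. Sections of $E$, and lifts to $E$ of maps into $X$, are understood to be continuous.

Let $A,B:X\to M_n$ be holomorphic. The germs $H$ with $AH=HB$ form a coherent sheaf $\mathcal H$. Let $\Iso(A,B)$ be the open set of invertible matrices in $|\mathcal H|$. For $B=A$, we write $\cA$ instead of $\mathcal H$, and $G$ instead of $\Iso(A,A)$. So $G_\xi$ is the group of units of the algebra $\cA[\xi]$. Let $\cA^*$ be the sheaf of units of $\cA$, and $\cG$ the sheaf of sections of $G$. In \cite{Le1} these two sheaves are called $\cO^{\mathrm{GCom}\,A}$ and $\widehat\cO^{\mathrm{GCom}\,A}$. The set $H^1(X,\cG)$ classifies {\bf $G$-torsors}, i.e., spaces over $X$ with a fiberwise action of $G$ which are locally isomorphic to $G$.

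If $B=H_i^{-1}AH_i$ on the sets $U_i$ of an open covering, then $h_{ij}=H_i^{}H_j^{-1}$ is an $\cA^*$-cocycle, the {\bf cocycle of} $(A,B)$. Its torsor is $\Iso(A,B)$. Two matrices $B$ give equivalent cocycles if and only if they are similar. Conversely, if an $\cA^*$-cocycle has the form $H_i^{}H_j^{-1}$ with holomorphic $H_i:U_i\to\GL(n,\C)$, then the matrices $H_i^{-1}AH_i$ fit together. Hence
\begin{equation}\label{gen}
\Gen A\cong\{h\in H^1(X,\cA^*)\mid\text{the vector bundle defined by $h$ is trivial}\}.
\end{equation}
If $X$ is Stein, topological and holomorphic triviality of vector bundles are the same by Grauert's theorem \cite{Gr}. The next result is \cite[Satz 1]{FR} for the pair $(\cA^*,\cG)$. Its hypotheses are verified in \cite[Section 3]{Le1}.

\begin{prop}\label{oka}
If $X$ is Stein, then $H^1(X,\cA^*)\to H^1(X,\cG)$ is bijective. In particular, $A$ and $B$ are similar if $\Iso(A,B)$ has a section over $X$.
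\end{prop}

A {\bf stratification} of $X$ is a chain $X=X_0\supseteq\dots\supseteq X_m=\emptyset$ of closed analytic subsets such that each $X_i\setminus X_{i+1}$ is smooth. The connected components of these differences are the {\bf strata}. We need the Stein version of Artin's vanishing theorem; see \cite[Theorem 10.3.8]{KaS} and \cite[Theorem 3.64]{MS}.

\begin{prop}\label{artin}
Let $X$ be Stein, and let $\mathcal F$ be a sheaf of abelian groups which is locally constant on the strata of some stratification and vanishes outside a closed analytic subset of dimension $\le k$. Then $H^q(X,\mathcal F)=0$ for $q>k$.
\end{prop}

\section{The class $c(A,B)$}\label{class}

\begin{lem}\label{ext}
Let $E$ be open in $|\cV|$, let $\varphi:T\to X$ be a continuous map of a metrizable space, and let $T_0\subseteq T$ be closed. Then each lift $s:T_0\to E$ of $\varphi\vert_{T_0}$ extends to a lift of $\varphi$ on a neighborhood of $T_0$.
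\end{lem}

\begin{proof}
Assign to $t\in T_0$ the set $\{s(t)\}$, and to $t\notin T_0$ the space $\cV[\varphi(t)]$. This is a lower semicontinuous family of nonempty closed convex subsets of $\C^N$. By Michael's theorem \cite{Mi}, it has a continuous selection. Near $T_0$, the selection has values in $E$.
\end{proof}

Applied to $T\times[0,1]$, the lemma shows that two such extensions are homotopic relative to $T_0$ on a smaller neighborhood.

Call $E$ {\bf simple} if each $E_\xi$ is nonempty and connected, and $\pi_1(E_\xi)$ acts trivially on $\pi_j(E_\xi)$ for all $j\ge1$. Then base points can be ignored. By Lemma \ref{ext}, spheres in $E_\xi$ and homotopies between them extend to the nearby fibers. So the groups $\pi_j(E_\xi)$ are the stalks of a sheaf of abelian groups $\Pi_j(E)$, whose sections are locally given by continuous maps $U\times S^j\to E$ over open sets $U\subseteq X$.

Now let $A$ be a holomorphic matrix on $X$. The ring $\cO_\xi$ is Henselian. Hence the Krull--Schmidt theorem holds for finite modules over finite $\cO_\xi$-algebras, and indecomposable modules have local endomorphism rings \cite[Ch. 1]{LW}. This gives \eqref{KS} and $\cA_\xi/\rad\cA_\xi=\prod M_{m_i}$. A germ $h\in\cA_\xi$ with $h(\xi)=I$ is invertible, so the kernel of $\cA_\xi\to\cA[\xi]$ lies in the radical. Therefore
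\begin{equation}\label{ss}
\cA[\xi]/\rad\cA[\xi]=\prod_{i=1}^sM_{m_i}\quad\text{and}\quad G_\xi\simeq\prod_{i=1}^s\GL(m_i,\C),
\end{equation}
where $\simeq$ denotes homotopy equivalence. In particular, $G$ is simple and $\Pi_2(G)=0$. If an idempotent $e\in\cA_\xi$ projects onto a summand of class $\sum k_i[C_i]$, then the loop $\exp(2\pi it\,e(\xi))$, $0\le t\le1$, represents $(k_1,\dots,k_s)\in\Z^s=\pi_1(G_\xi)$. Since $e$ is an idempotent in a whole neighborhood of $\xi$, these identifications form an isomorphism of sheaves
\[
\Lambda_A=\Pi_1(G).
\]

Let $\widetilde\cG$ be the sheaf of groups associated with the presheaf of continuous maps $g:U\times[0,1]\to G$ over $U$ with $g(\cdot,0)=I$, taken modulo homotopies with fixed ends. By Lemma \ref{ext} and since the groups $G_\xi$ are connected, $g\mapsto g(\cdot,1)$ gives an exact sequence
\begin{equation}\label{central}
0\longrightarrow\Lambda_A\longrightarrow\widetilde\cG\longrightarrow\cG\longrightarrow1.
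\end{equation}
As for the universal covering of a group, conjugation by $g\in\widetilde\cG$ agrees with pointwise conjugation by $g(\cdot,1)$. So the extension is central.

\begin{defn}
Let $c:H^1(X,\cG)\to H^2(X,\Lambda_A)$ be the connecting map of \eqref{central}. That is, we lift a cocycle $h_{ij}$ to sections $\tilde h_{ij}$ of $\widetilde\cG$ on a sufficiently fine covering, and take the class of $\tilde h_{ij}^{}\tilde h_{jk}^{}\tilde h_{ik}^{-1}$. If $h$ is the cocycle of $(A,B)$, we set $c(A,B)=c(h)$.
\end{defn}

Note that $\Lambda_A=\Lambda_B$ if $A$ and $B$ are locally similar.

\begin{lem}\label{rules}
Let $A,B,B'$ be locally similar.

{\em (a)} $c(A,B')=c(A,B)+c(B,B')$.

{\em (b)} If $c(A,B)=0$ and $F:X'\to X$ is holomorphic, then $c(A\circ F,B\circ F)=0$.

{\em (c)} For $h\in H^1(X,\cG)$, the class $\rk c(h)$ is, up to sign, the first Chern class of the vector bundle defined by $h$.
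\end{lem}

\begin{proof}
(a) Let $B=H_i^{-1}AH_i$, and let $h_{ij}=H_i^{}H_j^{-1}$ and $k_{ij}$ be the cocycles of $(A,B)$ and $(B,B')$. The cocycle of $(A,B')$ has the lift $\tilde l_{ij}=(H_i^{}\tilde k_{ij}H_i^{-1})\tilde h_{ij}$, and
\[
\tilde l_{ij}\tilde l_{jk}=(H_i^{}\tilde k_{ij}\tilde k_{jk}H_i^{-1})\,\tilde h_{ij}\tilde h_{jk}.
\]
Conjugation by $H_i$ induces the identity $\Lambda_B\to\Lambda_A$, so (a) follows.

(b) The vanishing of $c(h)$ means that $h$ lifts to a $\widetilde\cG$-cocycle, and such a lift can be composed with $F$.

(c) The determinant maps \eqref{central} to the exponential sequence of continuous functions, and it induces $\rk$ on $\Lambda_A$.
\end{proof}

\section{Sections over the skeleta of a triangulation}

\begin{lem}\label{strata}
There is a stratification of $X$ such that, over each stratum, $|\cA|$ is a vector bundle, the radicals of its fibers form a subbundle, and the quotient is a locally trivial bundle of algebras. In particular, over each stratum, $G$ is a fiber bundle and $\Lambda_A$ is locally constant.
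\end{lem}

\begin{proof}
Let $h_1,\dots,h_r$ generate $\cA$ on an open set. There $\dim\cA[\zeta]$ is the rank of the system $h_1(\zeta),\dots,h_r(\zeta)$. The radical of a subalgebra of $M_n$ is the kernel of the trace form, so the dimension of $\cA[\zeta]/\rad\cA[\zeta]$ is the rank of the matrix $\big(\operatorname{tr}h_\mu(\zeta)h_\nu(\zeta)\big)_{\mu,\nu}$. Hence the sets where one of these two dimensions is at most a given number are analytic. Define $X_{i+1}$ inductively as the union of the singular locus of $X_i$ and the subsets of the irreducible components of $X_i$ where one of the two dimensions is not maximal. Then both are constant on each stratum, which gives the two vector bundles.

A decomposition \eqref{KS} on a neighborhood $U$ of $\xi$ yields an algebra homomorphism $\prod M_{m_i}\to\cA(U)$. The induced map to $\cA[\zeta]/\rad\cA[\zeta]$ is an isomorphism for $\zeta=\xi$, and hence for all nearby $\zeta$ in the stratum of $\xi$.
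\end{proof}

Fix such a stratification, and a locally finite triangulation of $X$ in which each $X_i$ is a subcomplex \cite{Gi,Lo}. We orient the simplices, and denote by $X^q$ the $q$-skeleton, by $\sigma^\circ$ the interior of a simplex $\sigma$, and by $b_\sigma$ its barycenter.

A sheaf $\mathcal F$ which is locally constant on the strata has a constant value $\mathcal F(\sigma)$ on $\sigma^\circ$. For each face $\tau$ of $\sigma$, continuation of germs gives a map $\mathcal F(\tau)\to\mathcal F(\sigma)$. The groups $C^q(\mathcal F)=\prod_{\dim\sigma=q}\mathcal F(\sigma)$, with the usual coboundary $\delta$, form the \v Cech complex of the covering by open stars. This complex computes $H^*(X,\mathcal F)$, because the stars are acyclic \cite[\S8.1]{KaS}.

Let $E\subseteq|\cV|$ be open and simple, and suppose that $E$ is a fiber bundle over each stratum. Write $\Pi_j=\Pi_j(E)$. Then $E$ is trivial over $\sigma^\circ$, and $\Pi_j(\sigma)=\pi_j(E\vert_{\sigma^\circ})$. By Lemma \ref{ext}, a sphere in $E\vert_{\tau^\circ}$ can be pushed into $E\vert_{\sigma^\circ}$, uniquely up to homotopy. This is the map $\Pi_j(\tau)\to\Pi_j(\sigma)$.

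Let $s$ be a section of $E$ over $X^{q-1}$, $q\ge2$, and let $\sigma$ be a $q$-simplex. By Lemma \ref{ext}, $s$ extends to a neighborhood of $\partial\sigma$ in $\sigma$. Since $E\vert_{\sigma^\circ}$ is trivial, it then also extends to $\sigma\setminus\{b_\sigma\}$. The restriction to a small sphere around $b_\sigma$ defines an element $o(s)(\sigma)\in\Pi_{q-1}(\sigma)$. It does not depend on the extension, since two extensions are homotopic near $\partial\sigma$. So we get a cochain $o(s)\in C^q(\Pi_{q-1})$, and $s$ extends to $X^q$ if and only if $o(s)=0$.

For $\gamma\in C^{q-1}(\Pi_{q-1})$, we define a new section $s^\gamma$ over $X^{q-1}$. In each open $(q-1)$-simplex $\tau^\circ$ we choose a closed ball, and we change $s$ in its interior so that the new and the old section over the ball together form a sphere of class $\gamma(\tau)$.

\begin{lem}\label{obs}
We have $\delta o(s)=0$ and $o(s^\gamma)=o(s)+\delta\gamma$. Hence, if the class of $o(s)$ in $H^q(X,\Pi_{q-1})$ vanishes, then $s\vert_{X^{q-2}}$ extends to $X^q$.
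\end{lem}

\begin{proof}
Let $\omega$ be a $(q+1)$-simplex, and let $Q$ be $\partial\omega$ with small open balls around the barycenters of the $q$-faces removed. As above, $s$ extends to $Q$, and then to a neighborhood of $Q$ in $\omega$. Contract $Q$ slightly towards $b_\omega$. We obtain a map from a $q$-sphere with holes to $E\vert_{\omega^\circ}$. The classes of the oriented boundary spheres of the holes have the sum zero. Up to a common sign, they are the terms of $(\delta o(s))(\omega)$.

For the second formula, identify a thin collar of the boundary of a $q$-simplex $\sigma$ with $\partial\sigma\times[0,\eta]$, and extend $s$ to it. Let $Q'$ be $\partial\sigma$ without the interiors of the balls used to define $s^\gamma$. By Lemma \ref{ext}, after decreasing $\eta$, we can extend $s^\gamma$ to the collar so that it agrees with $s$ on $Q'\times[0,\eta]$. The two resulting maps $\partial\sigma\times\{\eta\}\to E\vert_{\sigma^\circ}$ differ only on the balls. On the ball which belongs to $\tau$, they differ by the image of $\gamma(\tau)$ in $\Pi_{q-1}(\sigma)$. So their classes differ by $(\delta\gamma)(\sigma)$.
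\end{proof}

\begin{lem}\label{compare}
Let $P$ be the $G$-torsor of $h\in H^1(X,\cG)$, and let $\gamma\in C^2(\Lambda_A)$ be a cocycle. Suppose $P$ has a section $s$ over $X^2$ minus the barycenters of the triangles. Suppose further that, for each triangle $\sigma$, the quotient of $s$ and a section defined near $b_\sigma$ represents $\gamma(\sigma)\in\pi_1(G\vert_{\sigma^\circ})$ on a small circle around $b_\sigma$. Then $c(h)=\pm[\gamma]$, where the sign depends only on conventions.
\end{lem}

\begin{proof}
The cochain description shows that $H^2(X,\Lambda_A)\to H^2(X^2,\Lambda_A)$ is injective. So we may compute on $X^2$, using \eqref{central} for sections over subsets of $X^2$. Let $V$ be the domain of $s$, and let $D_\sigma\subseteq\sigma^\circ$ be small discs around the barycenters. With respect to the covering by $V$ and these discs, $P$ is given by the quotients $g_\sigma:D_\sigma\setminus\{b_\sigma\}\to G$. Hence $c(h)$ is, up to sign, the image under the Mayer--Vietoris map of the classes in $H^1(D_\sigma\setminus\{b_\sigma\},\Lambda_A)=\Lambda_A(\sigma)$ which obstruct a lift of $g_\sigma$ to $\widetilde\cG$. These classes are the $\gamma(\sigma)$, and the Mayer--Vietoris map is, up to sign, the projection $C^2(\Lambda_A)\to H^2(X^2,\Lambda_A)$.
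\end{proof}

\section{Proof of Theorem \ref{main}}

Let $X'$ be the union of the irreducible components of $X$ of dimension $\le3$. Outside $X'$, all multiplicities of $A$ are equal to $1$.

\smallskip
{\bf Proof of (i).} The hypothesis is inherited by matrices which are locally similar to $A$. By Lemma \ref{rules} (a), it is therefore enough to show that $c(A,B)=0$ implies similarity.

Set $E=\Iso(A,B)$. Locally, $E$ is identified with $G$, and two such identifications differ by multiplication with a section of $G$. As the groups $G_\xi$ are connected, it follows that $\Pi_j(E)=\Pi_j(G)$. Moreover, $E$ is simple and is a fiber bundle over each stratum.

Choose a section over $X^0$. It extends a little along the edges by Lemma \ref{ext}, and then to a section $s$ over $X^1$, since the fibers are connected. By Lemma \ref{compare}, $[o(s)]=\pm c(A,B)=0$. So, by Lemma \ref{obs}, $E$ has a section over $X^2$. Next we claim that
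\[
H^q(X,\Pi_{q-1}(G))=0\quad\text{for all}\quad q\ge3.
\]
For $q=3$, the sheaf is zero. For $q\ge4$, it vanishes outside $X'$, because there $G_\xi$ is homotopy equivalent to a torus by \eqref{ss}. So Proposition \ref{artin} applies. Now finitely many applications of Lemma \ref{obs} give a section of $E$ over $X$. By Proposition \ref{oka}, $A$ and $B$ are similar.

\smallskip
{\bf Proof of (ii).} We first show that $c:H^1(X,\cG)\to H^2(X,\Lambda_A)$ is onto. For this we use a family of Grassmannians.

Fix $N\ge\dim X+2$. Let $\cV=\cA\otimes M_N$ be the sheaf of $N\times N$ matrices over $\cA$, and set $e_0=I\otimes\epsilon$, where $\epsilon=\operatorname{diag}(1,0,\dots,0)\in M_N$. If $a\in\cV[\xi]$ has no eigenvalue with real part $1/2$, let $e(a)\in\cV[\xi]$ be its Riesz projection for the eigenvalues with real part $>1/2$. Let $E_\xi$ be the set of those $a$ for which $e(a)$ is conjugate to $e_0$ in the algebra $\cV[\xi]$.

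The set $E$ is open in $|\cV|$. Indeed, a conjugating element at $\xi$ extends to a local section of $\cV$, and two close idempotents $p,p'$ are conjugate by means of $pp'+(1-p)(1-p')$. Whether $a$ belongs to $E_\xi$ depends only on its image in $\prod M_{Nm_i}$: the $i$-th component must have $m_i$ eigenvalues with real part $>1/2$, and all others with real part $<1/2$. Hence $E$ is a fiber bundle over each stratum, and
\[
E_\xi\simeq\prod_{i=1}^s\mathrm{Gr}(m_i,\C^{Nm_i}).
\]
So the fibers are simply connected and $\pi_2(E_\xi)=\Z^s$. Let $e\in\cA_\xi$ project onto a summand of class $\sum k_i[C_i]$, and let $\beta$ run through the 2-sphere of orthogonal rank one projections in $M_2\subseteq M_N$. Then
\[
\beta\longmapsto(I-e)\otimes\epsilon+e\otimes\beta
\]
is a sphere of class $(k_1,\dots,k_s)$. This formula is valid in a neighborhood of $\xi$, so $\Pi_2(E)=\Lambda_A$. Outside $X'$, the fibers are homotopy equivalent to products of copies of $\C P^{N-1}$, whose groups $\pi_j$ vanish for $3\le j\le2N-2$. Proposition \ref{artin}, applied with $k=3$ if $q\le\dim X$ and with $k=\dim X$ otherwise, now gives
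\begin{equation}\label{high}
H^q(X,\Pi_{q-1}(E))=0\quad\text{for all}\quad q\ge4.
\end{equation}

Let $\gamma\in C^2(\Lambda_A)$ be a cocycle, and consider $e_0$ as a section of $E$ over $X^2$. By Lemma \ref{obs}, $o(e_0^\gamma)=\delta\gamma=0$. So $e_0^\gamma$ extends to $X^3$. By \eqref{high} and Lemma \ref{obs}, it also extends to a section $a$ over $X$. Let $P_\xi$ be the set of free generators of the right $\cA[\xi]$-module $e(a(\xi))\cA[\xi]^N$. As in the proof of openness, locally $e(a)=ue_0u^{-1}$ with an invertible section $u$ of $|\cV|$. The first column of $u$ is a local section of $P$. So $P$ is a $G$-torsor.

On $X^2$, outside the discs where $e_0$ was changed, the first column of $e_0$ is a section of $P$. Over such a disc in a triangle $\sigma$, we reduce modulo the radical. Then the transition function to a section over the disc becomes the tuple of clutching functions of the tautological bundles on a sphere of class $\gamma(\sigma)$ in $\prod\mathrm{Gr}(m_i,\C^{Nm_i})$. Its class in $\pi_1(\prod\GL(m_i,\C))$ is $\gamma(\sigma)$, up to a universal sign. By Lemma \ref{compare}, $c(P)=\pm[\gamma]$. So $c$ is onto.

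By Proposition \ref{oka}, each element of $H^2(X,\Lambda_A)$ is therefore of the form $c(h)$ with $h\in H^1(X,\cA^*)$. A vector bundle on $X$ is trivial if and only if its first Chern class vanishes. Indeed, the further obstructions lie in the groups $H^q\big(X,\pi_{q-1}(\GL(n,\C))\big)$, $q\ge4$, and these vanish by hypothesis, the coefficients being finitely generated. Now (ii) follows from (i), \eqref{gen} and Lemma \ref{rules} (c).\qed

\section{Proof of Theorem \ref{sharp}}\label{examples}

We use the Hopf bundles over $S^2$ and $S^4$. For $k=1,2$, define $k\times k$ matrices $Q,Q'$ on $\C^{2k}$ as follows. For $k=1$, let $Q=z_1+iz_2$ and $Q'=z_1-iz_2$. For $k=2$, let
\[
Q=\begin{pmatrix}z_1+iz_2&z_3+iz_4\\-z_3+iz_4&z_1-iz_2\end{pmatrix},
\]
and let $Q'$ be the adjugate of $Q$. In both cases $QQ'=Q'Q=(\sum z_j^2)I$. Set $p=1-\sum z_j^2$ and
\[
A_k=\begin{pmatrix}0&pI\\I&0\end{pmatrix},\qquad B_k=\begin{pmatrix}I&Q'\\-Q&-I\end{pmatrix}.
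\]

We have $B_k^2=pI$, $\operatorname{tr}B_k=0$ and $\operatorname{rank}B_k\ge k$. So $B_k(\xi)$ either is diagonalizable with two eigenvalues of multiplicity $k$, or consists of $k$ nilpotent Jordan blocks of size $2$. In both cases, there is a constant $2k\times k$ matrix $w$ such that $H=(w,B_kw)$ is invertible at $\xi$. Since $B_kH=HA_k$, the matrices $A_k$ and $B_k$ are locally similar.

Let $Y=\{(z,\lambda)\in\C^{2k}\times\C\mid\lambda^2=p(z)\}$. The real points of $Y$ form the sphere $S^{2k}$, which is a deformation retract of $Y$. Over this sphere consider the vector bundles $\ke(\lambda I-A_k(z))$ and $\ke(\lambda I-B_k(z))$. The first one consists of the vectors $(\lambda v,v)$, $v\in\C^k$, and is trivial. The second one consists of the vectors $(u,v)$ with
\[
v=-\frac{Qu}{1+\lambda}\quad(\lambda\ne-1),\qquad u=-\frac{Q'v}{1-\lambda}\quad(\lambda\ne1).
\]
Its clutching function on the equator $\lambda=0$ is $-Q$. This is a homeomorphism onto $\mathrm U(1)$ for $k=1$ and onto $\mathrm{SU}(2)$ for $k=2$, so the bundle is not trivial. Hence $A_k$ and $B_k$ are not similar, not even by a continuous map, on the ball $\{|z|<2\}$. The same holds for $A_1\oplus2I_{n-2}$ and $B_1\oplus2I_{n-2}$, which give the same bundles.

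Next we show that $c(A_2,B_2)=0$. The matrix $A_2$ is similar to the sum of two copies of $\left(\begin{smallmatrix}0&p\\1&0\end{smallmatrix}\right)$. The germ of the latter is indecomposable where $p=0$, and is similar to $\sqrt p\oplus(-\sqrt p)$ elsewhere. Hence $\Lambda_{A_2}=\pi_*\Z_Y$, where $\pi:Y\to\C^4$ is the projection. So $H^2(\C^4,\Lambda_{A_2})=H^2(S^4,\Z)=0$.

Finally, let $X$ be Stein with $\dim X\ge2k$. Choose a smooth point $\xi$ with $\dim_\xi X\ge2k$, and a holomorphic map $F:X\to\C^{2k}$ with $F(\xi)=0$ which is a submersion at $\xi$. After multiplication by a large constant, $F$ has a holomorphic right inverse on $\{|z|<2\}$. Therefore the compositions of the above pairs with $F$ are locally similar but not similar. By Lemma \ref{rules} (b), $c(A_2\circ F,B_2\circ F)=0$.\qed

\section{Tame matrices}

In this section, $X$ is a connected Stein manifold of dimension $d\ge2$, embedded as a closed submanifold in some $\C^N$. For a regular value $r>0$ of $|z|$ on $X$, set
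\[
W_r=X\cap\{|z|<r\},\qquad S_r=X\cap\{|z|=r\}.
\]
Let $D_\ell\subseteq M_n$ be the manifold of matrices of rank $\ell$. Its codimension is $(n-\ell)^2$, and $D_0,\dots,D_{n-1}$ form a Whitney stratification of $\{\det=0\}$. For a holomorphic matrix $A$ on $X$, set
\[
Y_A=\{(\zeta,\lambda)\in X\times\C\mid\det(\lambda I-A(\zeta))=0\}.
\]

\begin{defn}\label{tame}
We say that $A$ is {\bf transversal along} $S_r$ if the map
\[
S_r\times\C\ni(\zeta,\lambda)\longmapsto\lambda I-A(\zeta)
\]
is transversal to $D_0,\dots,D_{n-1}$. For a nonempty compact set $K\subseteq X$, let $\mathcal T(K)$ be the set of all $A$ with the following property: there are a regular value $r$ with $K\subseteq W_r$ and a number $R>2\max_K\Vert A\Vert$ such that $A+M$ is transversal along $S_r$ for each constant matrix $M$ with $\Vert M\Vert\le R$. We call $A$ {\bf tame} if $A\in\mathcal T(K)$ for all $K$.
\end{defn}

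\begin{lem}\label{jets}
There is an algebraic set $\Sigma\subseteq(M_n)^d$ of complex codimension $\ge d$ which contains each $(T_0,\dots,T_{d-1})$ such that, for some $\lambda\in\C$ and $\ell<n$, the matrix $\Theta=\lambda I-T_0$ lies in $D_\ell$ and $I,T_1,\dots,T_{d-1}$ do not span the normal space of $D_\ell$ at $\Theta$.
\end{lem}

\begin{proof}
It suffices to show that, for fixed $\ell$, the constructible set of all such $(\lambda,T_0,\dots,T_{d-1})$ has codimension $\ge d+1$. Set $e=(n-\ell)^2$. For $m\ge1$, the condition that $d-1$ vectors do not span $\C^m$ has codimension $\ge d-m$. Hence the part where $I$ is not tangent to $D_\ell$ at $\Theta$ is empty if $e=1$, and otherwise has codimension $\ge e+d-(e-1)$. The points $\Theta$ at which $I$ is tangent form a proper subvariety of the irreducible variety $D_\ell$, since idempotents are not among them. So the remaining part has codimension $\ge(e+1)+(d-e)$.
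\end{proof}

\begin{thm}\label{dense}
The tame matrices form a dense $G_\delta$ subset of $\cO(X,M_n)$.
\end{thm}

\begin{proof}
Since $\mathcal T(K)$ decreases as $K$ increases, it suffices by Baire's theorem to show that each $\mathcal T(K)$ is open and dense. It is open because transversality to a closed Whitney stratified set is a $\mathcal C^1$-open condition on compact sets, and only bounded $\lambda$ matter.

Let $A$ be given. We have to approximate $A$ on a given compact set by elements of $\mathcal T(K)$, and we may assume that this set is $K$. After a dilation of $\C^N$, we have $|z_j|\le1/2$ on $K$ for all $j$. Fix a regular value $r>2\sqrt N$, and set $S=S_r$ and $R=2\max_K\Vert A\Vert+1$. Then $\max_j|z_j|\ge2$ on $S$.

Let $\mathcal L$ be the space of complex affine maps $\C^N\to M_n$. Choose $L_1,\dots,L_N$ independently and uniformly at random in a fixed ball of $\mathcal L$, and set
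\[
g=\sum_{j=1}^Nz_j^kL_j.
\]
Below, $C$ denotes constants which do not depend on $k$ and the $L_j$. On $K$ we have $\Vert g\Vert\le C2^{-k}$. So it is enough to prove that, with probability tending to $1$ as $k\to\infty$, all the matrices $A+g+M$, $\Vert M\Vert\le R$, are transversal along $S$.

Cover $S$ by finitely many compact sets $\Gamma$ with two properties. First, one coordinate $z_j$ has maximal modulus among the coordinates at all points of $\Gamma$. Second, the complex tangent bundle of $S$ has a smooth frame $v_1,\dots,v_{d-1}$ near $\Gamma$. Fix such a $\Gamma$. For a holomorphic matrix $F$ on $X$, define
\[
JF=(u,v_1u,\dots,v_{d-1}u):\Gamma\to(M_n)^d,\qquad\text{where }u=z_j^{-k}F.
\]
Suppose $F$ is not transversal along $S$ at $(\zeta,\lambda)$, where $\zeta\in\Gamma$ and $\Theta=\lambda I-F(\zeta)\in D_\ell$. Then $I$, the matrices $v_\mu F(\zeta)$ and the tangent space of $D_\ell$ at $\Theta$ span a proper complex subspace of $M_n$. Since $D_\ell$ is a cone, this subspace contains $F(\zeta)=\lambda I-\Theta$, and hence all $v_\mu u(\zeta)$. Moreover, $D_\ell$ has the same tangent space at $\Theta$ and at $z_j(\zeta)^{-k}\Theta$. Therefore $JF(\zeta)\in\Sigma$.

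On $\Gamma$ we have $|z_j|\ge2$ and $|z_i/z_j|\le1$. It follows that $|J(A+M)|\le Ck2^{-k}$ for $\Vert M\Vert\le R$, and that $Jg$ is Lipschitz with constant $Ck^2$. Since $\dim_\R S=2d-1$, there is a $2^{-k}$-dense subset $\Gamma_k\subseteq\Gamma$ with at most $C2^{k(2d-1)}$ points. If transversality fails for some $A+g+M$ over a point of $\Gamma$, then
\begin{equation}\label{near}
\operatorname{dist}(Jg(y),\Sigma)\le Ck^22^{-k}
\end{equation}
for some $y\in\Gamma_k$.

Fix $y$ and all $L_i$ with $i\ne j$. Then $Jg(y)$ is the sum of a fixed vector and of $(L_j,v_1L_j,\dots,v_{d-1}L_j)(y)$. The latter is a surjective linear function of $L_j$, which is independent of $k$ and continuous in $y\in\Gamma$. So $Jg(y)$ has a density $\le C$, supported in a ball of radius $\le C$. The points of such a ball which have distance $\le\eta\le1$ from $\Sigma$ form a set of volume $\le C\eta^{2d}$, whatever the center of the ball may be. This is the tube estimate for real algebraic sets of codimension $\ge2d$ \cite{W}. Hence, for large $k$, the probability that \eqref{near} holds for some $y\in\Gamma_k$ is at most
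\[
C2^{k(2d-1)}(k^22^{-k})^{2d}=Ck^{4d}2^{-k},
\]
which tends to $0$.
\end{proof}

\begin{thm}\label{lef}
If $A$ is tame, then the pair $(X\times\C,Y_A)$ is $d$-connected. In particular, the projection induces isomorphisms $H^q(X,\Z)\to H^q(Y_A,\Z)$ for $q<d$.
\end{thm}

\begin{proof}
Set $f(\zeta,\lambda)=\det(\lambda I-A(\zeta))$ and $Y=Y_A$. Let $\varphi$ be a continuous map from a closed ball of real dimension $\le d$ to $X\times\C$, which maps the boundary to $Y$. We have to deform $\varphi$, relative to the boundary, into $Y$.

Let $K$ be the projection of the image of $\varphi$ to $X$, and $a=\max_K\Vert A\Vert$. Take $r$ and $R>2a$ as in Definition \ref{tame}, and write $W=W_r$, $S=S_r$. Over $K$, the set $Y$ is contained in $\{|\lambda|\le a\}$. After a radial retraction in $\lambda$, we may therefore assume that $|\lambda|\le a$, and hence $|f|\le(2a)^n$, on the image of $\varphi$. Choose $t$ with $(2a)^n<t<R^n$ which is a regular value of $|f|$ both on $X\times\C$ and on $S\times\C$. Set
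\[
T=(\overline W\times\C)\cap\{|f|\le t\},\qquad T_S=T\cap(S\times\C),\qquad T_0=(T\cap Y)\cup T_S.
\]
These sets are compact, and $\varphi$ has values in $T$.

\smallskip
{\bf Statement 1.} The pair $(T,T_0)$ is $d$-connected.

{\em Proof of Statement 1.} The set $\Omega=T\setminus T_0$ is a manifold of complex dimension $d+1$ with boundary $\partial\Omega=\Omega\cap\{|f|=t\}$. For $\varepsilon>0$, the function
\[
w=-\log|f|+\varepsilon\psi,\qquad\text{where }\psi=|\lambda|^2-\log(r^2-|z|^2),
\]
is strictly plurisubharmonic on $\Omega$ and has compact sublevel sets. We claim that, for small $\varepsilon$,
\begin{equation}\label{bd}
\varepsilon\,d\psi\ne\mu\,d\log|f|\quad\text{at each point of }\partial\Omega,\text{ for all }\mu\ge1.
\end{equation}
By the choice of $t$, the forms $d|z|^2$ and $d\log|f|$ are linearly independent on $T_S\cap\{|f|=t\}$. Since $(r^2-|z|^2)d\psi=d|z|^2+(r^2-|z|^2)d|\lambda|^2$, this gives \eqref{bd} outside a compact subset of $\partial\Omega$, for all $\varepsilon$. On that compact subset, $\varepsilon|d\psi|<|d\log|f||$ for small $\varepsilon$. This proves the claim.

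The pair $(T,T_0)$ is semianalytic and hence triangulable \cite{Lo}. So some neighborhood of $T_0$ in $T$ can be deformed into $T_0$, relative to $T_0$. Choose a regular value $b$ of $w$ and of $w\vert_{\partial\Omega}$ so large that this neighborhood contains $T_b=T_0\cup\{w\ge b\}$. By \eqref{bd}, at each point of $\partial\Omega$ there is a vector which points into $\Omega$ and along which $w$ increases. Hence the boundary makes no contribution to the Morse theory of the superlevel sets of $w$. After a small perturbation with compact support in the interior of $\{w<b\}$, the critical points of $w$ in this set are nondegenerate. Their indices are $\le d+1$, by strict plurisubharmonicity. So, up to homotopy, $T$ is obtained from $T_b$ by attaching cells of dimension $\ge2(d+1)-(d+1)=d+1$. Statement 1 follows.

\smallskip
{\bf Statement 2.} Set $Y_S=Y\cap(S\times\C)$. The inclusion $T_S\to S\times\C$ is homotopic, relative to $Y_S$, to a map into $Y_S$.

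{\em Proof of Statement 2.} Let $\mathbb B=\{M\in M_n\mid\Vert M\Vert<R\}$ and
\[
Z=\{(\zeta,\lambda,M)\in S\times\C\times\mathbb B\mid\det(\lambda I-A(\zeta)-M)=0\}.
\]
The map $(\zeta,\lambda,M)\mapsto\lambda I-A(\zeta)-M$ is a submersion, so the preimages of the $D_\ell$ form a Whitney stratification of $Z$. The projection $Z\to\mathbb B$ is proper. It is a submersion on each stratum, because each $A+M$ is transversal along $S$. By Thom's first isotopy lemma \cite[Part I, \S1.5]{GM}, it is a trivial fiber bundle. Hence $Y_S\times\{0\}$ is a strong deformation retract of $Z$.

For $\Theta\in M_n$, let $s(\Theta)$ be the smallest singular value. If $\Theta$ is invertible, with polar decomposition $\Theta=U|\Theta|$, set $m(\Theta)=s(\Theta)U$. Otherwise set $m(\Theta)=0$. Then $\Vert m(\Theta)\Vert=s(\Theta)\le|\det\Theta|^{1/n}$, the map $m$ is continuous, and $\det(\Theta-m(\Theta))=0$. Since $t<R^n$, we get a continuous map
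\[
T_S\ni(\zeta,\lambda)\longmapsto\big(\zeta,\lambda,m(\lambda I-A(\zeta))\big)\in Z,
\]
which maps each $y\in Y_S$ to $(y,0)$. Compose it with the deformation retraction of $Z$ and with the projection $Z\to S\times\C$. This proves Statement 2.

\smallskip
By Statement 1, $\varphi$ can be deformed into $T_0$. The homotopy of Statement 2, extended by the constant homotopy on $T\cap Y$, then deforms it into $Y$.
\end{proof}

\section{Proof of Theorem \ref{generic}}

A matrix is called {\bf derogatory} if it has an eigenspace of dimension $\ge2$. A nonderogatory $\Phi\in M_n$ has a cyclic vector, and $I,\Phi,\dots,\Phi^{n-1}$ is a basis of its commutant.

\smallskip
{\bf Proof of (i).} Embed $X$ in some $\C^N$. By Theorem \ref{dense}, we may assume that $A$ is tame.

The analytic set where $A$ is derogatory has dimension $\le d-3$. Indeed, an irreducible component of positive dimension is connected and unbounded. So it meets some $S_r$ along which $A$ is transversal. Over a neighborhood of $S_r$ in $X$, the map $\lambda I-A(\zeta)$ is transversal to all $D_\ell$. There the set where its rank is $\le n-2$ has dimension $\le(d+1)-4$.

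Outside this analytic set, each section of $\cA$ has a unique representation $\sum_{\nu<n}a_\nu A^\nu$ with holomorphic functions $a_\nu$. These functions extend holomorphically across the set. Hence $\cA=\cO_X[A]\cong\pi_*\cO_Y$, where $\pi:Y=Y_A\to X$ is the projection and $\cO_Y=\cO_{X\times\C}/(\det(\lambda I-A))$. The map $\pi$ is finite and $Y$ is Stein. So the exponential sequence (for which $\cO_Y$ need not be reduced) gives
\[
H^1(X,\cA^*)=H^1(Y,\cO_Y^*)=H^2(Y,\Z).
\]
In the same way $H^1(X,\cO_X^*)=H^2(X,\Z)$, and the inclusion of the scalars $\cO_X^*\to\cA^*$ corresponds to $\pi^*$. Since $d\ge3$, Theorem \ref{lef} shows that
\[
H^1(X,\cO_X^*)\longrightarrow H^1(X,\cA^*)
\]
is bijective. The image of a line bundle $L$ defines the vector bundle $L^{\oplus n}$. With \eqref{gen}, this gives the description of $\Gen A$.

It also follows that the local similarities $B=H_i^{-1}AH_i$ can be chosen so that all $H_i^{}H_j^{-1}$ are scalar. Then they define a holomorphic map $X\to\mathrm{PGL}(n,\C)$. Finally, if $L^{\oplus n}$ is trivial, then $n\,c_1(L)=0$. If $H^2(X,\Z)$ has no $n$-torsion, this implies that $L$ is trivial.

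\smallskip
{\bf Proof of (ii).} The derogatory matrices form an algebraic set of codimension $\ge3$ in $M_n$. Since $d=2$, for each $A$ and almost each constant $M$, the map $A+M$ omits this set. Omitting it on a given compact subset of $X$ is an open condition. So a generic $A$ is nowhere derogatory. For such $A$, the sheaf $\cA=\cO_X[A]$ is commutative, and both $A$ and $A^{\mathsf T}$ are locally similar to the companion matrix of the characteristic polynomial.

Consider the following property of a holomorphic matrix $A$.
\begin{itemize}
\item[(*)] There is a continuous map $(\zeta,\lambda):S^2\to Y_A$ along which $\ke(\lambda I-A(\zeta))$ and $\ke(\lambda I-A^{\mathsf T}(\zeta))$ are line bundles of different degrees.
\end{itemize}
It is not affected by multiplying $A$ with a holomorphic function without zeros. The matrix $P=B_1\oplus2I_{n-2}$ from Section \ref{examples} has this property on $\{|z|<2\}\subseteq\C^2$. Indeed, on the real sphere considered there, the two clutching functions are $-(z_1+iz_2)$ and $z_1-iz_2$. The function
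\[
\det(\lambda I-P)=(\lambda^2+z_1^2+z_2^2-1)(\lambda-2)^{n-2}
\]
has no critical point on that sphere. So, by the implicit function theorem, a small deformation moves the sphere into $Y_{P'}$ if $P'$ is holomorphic and uniformly close to $P$ on $\{|z|<2\}$. The kernels remain lines and their degrees do not change. Hence each such $P'$ has property (*).

Now let $A$ and a compact set $K\subseteq X$ be given. Choose $h\in\cO(X)$ and $\xi\in X$ with $|h|\le1/2$ on $K$ and $|h(\xi)|>2$. As in Section \ref{examples}, there is a holomorphic $F:X\to\C^2$ with a holomorphic right inverse $\tau$ on $\{|z|<2\}$, whose image is relatively compact in $\{|h|>2\}$. Set $A^{(k)}=A+h^k\,(P\circ F)$. Then $A^{(k)}\to A$ uniformly on $K$, and $(h^{-k}A^{(k)})\circ\tau\to P$ uniformly. So, for large $k$, all matrices close to $A^{(k)}$ have property (*). Hence (*) holds on a dense open subset of $\cO(X,M_n)$.

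Let $A$ be nowhere derogatory with property (*), and let $\kappa_0\ne\kappa_1$ be the two degrees. Similar matrices have isomorphic kernel bundles, so $A^{\mathsf T}$ is not similar to $A$. Let $h_{ij}$ be the cocycle of $(A,A^{\mathsf T})$. Since $\cA$ is commutative, $h_{ij}^m$ is a cocycle for each $m\in\Z$. Its determinant splits, so on the Stein surface $X$ it defines a trivial vector bundle. By \eqref{gen}, it is the cocycle of a pair $(A,B^{(m)})$. Along the sphere in (*), $h_{ij}$ acts on $\ke(\lambda I-A)$ by a scalar cocycle. The kernel bundle of $B^{(m)}$ is that of $A$, twisted by the $m$-th power of this scalar cocycle. So its degree is $\kappa_0+m(\kappa_1-\kappa_0)$, and the matrices $B^{(m)}$ are pairwise nonsimilar.\qed

\begin{rem}
Part (i) was proved for every tame matrix, and tameness can be checked in examples. Let $A$ be a polynomial matrix of degree $k\ge1$ on $\C^d$, whose homogeneous part of degree $k$ is transversal along the unit sphere. By Sard's theorem, this holds for almost every $A$ of degree $k$. As $r\to\infty$, the maps $r^{-k}(A(rz)+M)$ converge to this homogeneous part in $\mathcal C^1$ on the unit sphere, uniformly for bounded $M$. So $A$ is tame. Hence, for $d\ge3$, each entire matrix which is locally similar to $A$ is similar to $A$. An example is $\left(\begin{smallmatrix}z_1&z_2\\z_3&-z_1\end{smallmatrix}\right)$ on $\C^3$.
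\end{rem}

\end{document}
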